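\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\Box$}

\title{Concave simplicial dispersions, with a characterisation\\ of extended generalised variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SV_k$ be the volume of the simplex spanned by $k+1$ independent points with a common distribution on $\R^d$, $2\le k\le d$. Pronzato, Wynn and Zhigljavsky proved that $(\Ex\,\SV_k^2)^{1/k}$ is concave in the distribution. We determine the whole range of concavity of $(\Ex\,\SV_k^\delta)^\tau$ for $\delta\ge0$ and $\tau>0$: the largest exponent $\tau$ is $1/(k+1)$ for every $\delta<2$, it jumps to $1/k$ at $\delta=2$, and no exponent works for $\delta>2$. This is part of a classification, on any convex body, of all continuous functions of a $(k+1)$-fold integral that are shift-invariant, concave, and zero exactly on distributions of dimension less than $k$. In the isotropic case they are concave non-decreasing functions of the critical functionals above, and $(\Ex\,\SV_k^2)^{1/k}$ is, up to a factor, the only one that is homogeneous of degree two. For $0<\delta<2$ we also find the cases of equality, which shows that the dispersion-maximising distribution on a compact set is unique.
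\end{abstract}

\section{Introduction}

Pooling two populations should not produce less dispersion than they had on average. This requirement, concavity under mixing, is what allows a measure of dispersion to be split into non-negative parts within and between groups, and it turns the search for a most dispersed distribution into a convex problem. For measures built from the distance between two independent observations it is well understood, and there is a great deal of freedom: the squared distance may be replaced by any Bernstein function of it.

Distances do not reveal whether a distribution is confined to a subspace. Volumes do, and for this reason \citet{PWZ17} considered the volume $\SV_k$ of a simplex with $k+1$ independent vertices, and the functionals $(\Ex\,\SV_k^\delta)^\tau$. Their main theorem concerns $\delta=2$. It identifies $\Ex\,\SV_k^2$, up to a constant, with the $k$-th elementary symmetric function of the eigenvalues of the covariance matrix, and shows that the $k$-th root of this \emph{extended generalised variance} is concave. It is natural to ask which other exponents give concavity, whether functions other than powers can be used inside or outside the expectation, and whether the volume can be replaced by some other measure of the size of a simplex.

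We answer these questions for $k\ge2$, where the freedom of the case $k=1$ disappears. Our main result (Section~\ref{S:main}) starts from an arbitrary function of the $k+1$ vertices and an arbitrary continuous transformation of its expectation. If the resulting functional is concave, is invariant under rigid motions and detects dimension, then the function of the vertices must be a power $\delta\in[0,2]$ of the volume, and the possible outer transformations can be listed exactly. The result has a version which assumes only invariance under shifts. From it we obtain ($i$) the exact range of concavity in $(\delta,\tau)$, whose boundary is discontinuous at $\delta=2$ (Section~\ref{S:range}), and ($ii$) a converse to the theorem of Pronzato, Wynn and Zhigljavsky (Section~\ref{S:other}). Strict concavity and maximising distributions are treated in Section~\ref{S:max}.

\section{Dispersion measures}

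\subsection{Functionals of order $k+1$}\label{S:defs}

Throughout, $\SX\subset\R^d$ is compact, $\SM$ denotes the Borel probability measures on $\SX$, and $\SM_0$ those with finite support. A \emph{convex body} is a compact convex set with non-empty interior. We write $[x]$ for the unit mass at $x$, and $E_\mu$ and $V_\mu$ for the mean and covariance matrix of $\mu$. Unless stated otherwise, $2\le k\le d$. Tuples of points are called \emph{dependent} or \emph{independent} in the affine sense. A measure is \emph{flat} if it is carried by an affine subspace of dimension less than $k$, that is, if $\operatorname{rank}V_\mu<k$.

A \emph{kernel} is a bounded symmetric Borel function $K:\SX^{k+1}\to\R$. For finite signed measures we put
\[
I_K(\nu_0,\ldots,\nu_k)=\int\!\cdots\!\int K(x_0,\ldots,x_k)\,\nu_0(\dd x_0)\cdots\nu_k(\dd x_k),
\qquad \psi_K(\nu)=I_K(\nu,\ldots,\nu).
\]
A point $x$ used as an argument of $I_K$ stands for $[x]$. A functional $\phi:\SM\to\R$ is \emph{of order $k+1$} if $\phi=G\circ\psi_K$ for a kernel $K$ and a function $G$ continuous on the interval $\psi_K(\SM)$. With $\SV_k(x_0,\ldots,x_k)$ the $k$-dimensional volume of a simplex, the leading examples are
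\[
\psi_{k,\delta}(\mu)=\Ex\{\SV_k^\delta(x_0,\ldots,x_k)\},\qquad
\phi_{[k],\delta,\tau}=\psi_{k,\delta}^{\,\tau}\qquad(\delta\ge0,\ \tau>0),
\]
the $x_i$ being i.i.d.\ with law $\mu$. We use the convention $0^0=0$, so that $\psi_{k,0}$ is the probability that the simplex is non-degenerate.

We consider four properties, in which all measures belong to $\SM$.
\begin{itemize}
\item[(a)] \emph{Shift-invariance}: $\phi(\mu')=\phi(\mu)$ if $\mu'$ is a translate of $\mu$.
\item[(b)] \emph{Homogeneity of degree $q$}: $\phi(\mu')=t^q\phi(\mu)$ if $\mu'$ is the image of $\mu$ under a homothety of ratio $t>0$.
\item[(c)] \emph{Concavity} on the convex set $\SM$.
\item[(d)] \emph{Detection of dimension}: $\phi(\mu)=0$ if and only if $\mu$ is flat.
\end{itemize}
We call $\phi$ \emph{isotropic} if (a) holds for all rigid motions. Theorem~3.1 of \citet{PWZ17} gives (a), (b) with $q=2$, and (c) for $\psi_{k,2}^{1/k}$. Property (d) is the advantage that they point out for their functionals over Kiefer's class.

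We shall use the following approximation. If finitely many probability measures are replaced by the empirical measures of independent samples of size $n$, then the values of $I_K$ at these measures converge in mean square to the original values. Indeed, each value becomes an average of $n^{k+1}$ bounded terms. All but a fraction $O(1/n)$ of the terms have the right expectation, and all but a fraction $O(1/n)$ of the pairs of terms are independent. In particular, the interval $\psi_K(\SM_0)$ is dense in $\psi_K(\SM)$.

\subsection{Quadratic entropy and Lorentzian polynomials}\label{S:earlier}

For $k=1$, $\psi_K$ is the quadratic entropy of \citet{Rao82}, and it is concave exactly when $K$ is conditionally negative definite. This holds for $K=B(\|x_0-x_1\|^2)$ with $B$ a Bernstein function, in particular for $\|x_0-x_1\|^\delta$ with $0<\delta\le2$ \citep{Schoenberg38}. The maximising measures for these powers were studied by \citet{Bjorck56}, and their analogues for $k\ge2$ by \citet{PWZ16}.

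For higher orders the relevant theory is that of Lorentzian, or completely log-concave, polynomials, due to \citet{BH20} and \citet{ALOV19}. We need one result from it; see \citet[Def.~2.6, Cor.~2.11 and Th.~2.25]{BH20}.
\begin{itemize}
\item[(L)] \emph{Let $P$ be a homogeneous polynomial of degree $m\ge2$ with non-negative coefficients, whose monomials are square-free and correspond to the bases of a matroid. Suppose that the Hessian of each partial derivative of $P$ of order $m-2$ has at most one positive eigenvalue. Then the same is true of $\partial_{v_1}\cdots\partial_{v_{m-2}}P$ for all directions $v_i$ with non-negative coordinates.}
\end{itemize}
Both papers also show that the coefficients of such a polynomial may be raised to a power in $[0,1]$. The concavity of $\psi_{k,\delta}^{1/(k+1)}$ for $0\le\delta\le2$ follows readily, and we do not claim it as new. For $\delta=1$ and $k=d$ it is the Brunn--Minkowski inequality for zonoids. This theory concerns measures of arbitrary total mass, for which homogeneity rules out exponents above $1/(k+1)$. On probability measures there is no such obstruction: the larger exponent $1/k$ is valid for $\delta=2$ and all $k$, and for $k=1$ and all $\delta\le2$. One might expect it to be valid whenever $\delta\le2$. We shall see that for $k\geq 2$ and $\delta<2$ nothing at all can be gained over $1/(k+1)$.

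A related special role of the square was found by \citet{FMNZ26}: a superadditivity inequality for ratios of sums of $p$-th powers of determinants, true for $p=2$, fails for $0<p<2$ in dimension three or more. \citet{BHKL26} show that the coefficients of Lorentzian polynomials satisfy a Ptolemy inequality, which appears below as \eqref{ptolemy}. Our passage from that inequality to powers of the volume is similar in spirit to the description of valuations of projective spaces by \citet{DW92}.

\section{Functionals based on powers of the volume}

A \emph{weight} is a bounded, strictly positive Borel function $w$ on the set of $k$-dimensional linear subspaces of $\R^d$. For $\delta\ge0$ define, on all of $(\R^d)^{k+1}$,
\[
K_{\delta,w}(x_0,\ldots,x_k)=w\bigl(\operatorname{span}\{x_1-x_0,\ldots,x_k-x_0\}\bigr)\,\SV_k^\delta(x_0,\ldots,x_k),
\]
with value $0$ on dependent tuples. The counterpart of conditional negative definiteness is the following condition, required for all $(k-1)$-tuples of points $y$ and all points $a_1,\ldots,a_n$:
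\begin{equation}\label{signature}
\text{the matrix }\{K(a_i,a_j,y)\}_{i,j=1}^n\text{ has at most one positive eigenvalue.}
\end{equation}
The pair $(\delta,w)$ is \emph{admissible} if $0\le\delta\le2$ and $K_{\delta,w}$ satisfies \eqref{signature} on $\R^d$. Finally, set
\[
\tau_k(\delta)=\frac1{k+1}\quad\text{for }0\le\delta<2,\qquad \tau_k(2)=\frac1k .
\]

\subsection{The classification}\label{S:main}

\begin{theorem}\label{Th:main}
Let $\SX$ be a convex body in $\R^d$, let $2\le k\le d$, and let $\phi$ be a functional of order $k+1$. Then $\phi$ satisfies {\rm(a)}, {\rm(c)} and {\rm(d)} if and only if
\begin{equation}\label{form}
\phi(\mu)=g\Bigl(\bigl[\Ex\{K_{\delta,w}(x_0,\ldots,x_k)\}\bigr]^{\tau_k(\delta)}\Bigr),\qquad\mu\in\SM,
\end{equation}
where $(\delta,w)$ is admissible and, on the range of its argument, $g$ is continuous, concave, non-decreasing and zero exactly at $0$.

The pair $(\delta,1)$ is admissible for every $\delta\in[0,2]$. If $k=d$, or if $\phi$ is isotropic, one can take $w=1$, and \eqref{form} reads $\phi=g\bigl(\psi_{k,\delta}^{\tau_k(\delta)}\bigr)$.
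\end{theorem}

We rely on five lemmas, which are proved in the Appendix. In all of them $\SX$ is a convex body. The first two identify the kernel.

\begin{lemma}\label{L:reduce}
Let the kernel $K$ vanish on dependent tuples and let $G$ be continuous with $G(0)=0$. Suppose that $G\circ\psi_K$ is concave on $\SM_0$ and not identically zero. After replacing $K$ and $G(u)$ by $-K$ and $G(-u)$ if necessary, the following hold.
\begin{itemize}
\item[(i)] $K\ge0$, and $G$ is non-decreasing, and strictly increasing on some $[0,u_1]$ with $u_1>0$.
\item[(ii)] $K$ satisfies \eqref{signature} on $\SX$. Moreover, for $y\in\SX^{k-1}$ and $a,b,c,e\in\SX$, with the notation $K_{ab}=K(a,b,y)$,
\begin{gather}
\sqrt{K_{ab}K_{ce}}\le\sqrt{K_{ac}K_{be}}+\sqrt{K_{ae}K_{bc}}\,,\label{ptolemy}\\
K_{ac}K_{be}=K_{ae}K_{bc}\quad\text{whenever }K_{ab}=0.\label{exchange}
\end{gather}
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:rigid}
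Let $K$ be a shift-invariant kernel which is zero on dependent tuples, positive on independent tuples, and satisfies \eqref{ptolemy} and \eqref{exchange}. Then $K=K_{\delta,w}$ on $\SX^{k+1}$ for some $\delta\in[0,2]$ and some weight $w$.
\end{lemma}

The third lemma supplies concavity. Its measures are arbitrary compactly supported measures on $\R^d$.

\begin{lemma}\label{L:concave}
The pair $(\delta,1)$ is admissible for $0\le\delta\le2$. If $K=K_{\delta,w}$ with $(\delta,w)$ admissible, then:
\begin{itemize}
\item[(i)] for non-negative $\beta,\mu_2,\ldots,\mu_k$ and signed $\nu$, the form $B=I_K(\cdot,\cdot,\mu_2,\ldots,\mu_k)$ satisfies
\begin{equation}\label{AF}
B(\nu,\beta)^2\ge B(\nu,\nu)\,B(\beta,\beta);
\end{equation}
\item[(ii)] $\psi_K^{\tau_k(\delta)}$ is concave on probability measures;
\item[(iii)] when $\delta=2$, $\psi_K(t\mu+(1-t)[E_\mu])=t^k\psi_K(\mu)$ for probability measures $\mu$ and $0\le t\le1$.
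\end{itemize}
\end{lemma}

The last two show that the exponent $\tau_k(\delta)$ cannot be improved at any level of the functional. For $\delta<2$ the reason is that there are signed measures of unit mass which are invisible from a given finite set of points.

\begin{lemma}\label{L:invisible}
Let $K=K_{\delta,w}$ with $0\le\delta<2$, and let $S$ be a non-empty finite subset of the interior of $\SX$. There is a finitely supported signed measure $\nu$ on $\SX$ such that $\nu(\SX)=1$ and $I_K(\nu,s,y)=0$ for all $s\in S$ and $y\in(\R^d)^{k-1}$.
\end{lemma}

\begin{lemma}\label{L:outer}
Let $K=K_{\delta,w}$ with $(\delta,w)$ admissible, let $f=\psi_K^{\tau_k(\delta)}$, and let $g$ be continuous on $f(\SM)$. If $g\circ f$ is concave on $\SM_0$, then $g$ is concave.
\end{lemma}

\noindent\textbf{\emph{Proof of Theorem~\ref{Th:main}.}}
The admissibility of $(\delta,1)$ is part of Lemma~\ref{L:concave}. A functional \eqref{form} clearly satisfies (a), and it satisfies (c) by Lemma~\ref{L:concave}(ii). It vanishes on flat measures. If $\mu$ is not flat, its support contains an independent $(k+1)$-tuple, near which $K_{\delta,w}>0$. This gives (d).

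Conversely, let $\phi=G\circ\psi_K$ satisfy (a), (c) and (d). We first show that $\psi_K$ is constant on flat measures. A flat measure is joined to a unit mass by a segment of flat measures, and so are any two unit masses, since $k\ge2$. The values of $\psi_K$ on flat measures therefore form an interval, on which $G=0$. Suppose that $\psi_K(\mu_0)$ is interior to this interval for some flat $\mu_0$, and let $\mu_1$ be non-flat. For small $t>0$, $\phi$ then vanishes at the non-flat measure $(1-t)\mu_0+t\mu_1$, contrary to (d). The interval is thus a point. Subtracting a constant from $K$, we may assume that this point is $0$, so that $G(0)=0$.

If $x_0,\ldots,x_k$ are dependent, the homogeneous polynomial $\psi_K(\sum_ip_i[x_i])$ vanishes for all probability vectors $p$, hence identically. Its coefficient of $p_0\cdots p_k$ is $(k+1)!\,K(x_0,\ldots,x_k)$, so $K$ vanishes on dependent tuples. Consequently, for every tuple,
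\begin{equation}\label{vertex}
\psi_K\Bigl(\sum_{i=0}^kp_i[x_i]\Bigr)=(k+1)!\;p_0\cdots p_k\,K(x_0,\ldots,x_k).
\end{equation}
Apply Lemma~\ref{L:reduce}. By (d) and \eqref{vertex}, $K>0$ on independent tuples. Given a tuple and a translate of it, choose $p$ with $p_0\cdots p_k>0$ so small that both values \eqref{vertex} lie in $[0,u_1]$. As $G$ is injective there, (a) shows that $K$ takes the same value on the two tuples.

Lemma~\ref{L:rigid} now gives $K=K_{\delta,w}$ with $0\le\delta\le2$. Any finite set can be mapped into $\SX$ by a homothety, which multiplies $K_{\delta,w}$ by a positive constant. Hence \eqref{signature} extends from $\SX$ to $\R^d$ and $(\delta,w)$ is admissible. The function $g(r)=G(r^{1/\tau_k(\delta)})$ is continuous, non-decreasing and zero only at $0$, and it is concave by Lemma~\ref{L:outer}.

If $k=d$, a weight is just a constant. If $\phi$ is isotropic, the argument following \eqref{vertex} shows that $K$ is invariant under rigid motions, and rotating a small simplex inside $\SX$ shows again that $w$ is constant. The constant can be absorbed in $g$.
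\fin

\medskip
In the language of \citet{Debreu76}, $\psi_{k,\delta}^{\tau_k(\delta)}$ is a least concave representation of the ordering of distributions defined by $\psi_{k,\delta}$. For $k<d$ there are non-constant admissible weights, such as those produced by an invertible linear change of variables in $\SV_k^\delta$, $0<\delta\le2$. The theorem describes the admissible weights through \eqref{signature}; we do not have a parametrisation of them.

\subsection{The exact range of exponents}\label{S:range}

For powers, convexity of $\SX$ is not needed.

\begin{theorem}\label{Th:range}
Let $\SX\subset\R^d$ be compact with positive Lebesgue measure, and let $2\le k\le d$, $\delta\ge0$, $\tau>0$. Then $\phi_{[k],\delta,\tau}$ is concave on $\SM$ if and only if
\[
\delta<2\ \text{ and }\ \tau\le\frac1{k+1},\qquad\text{or}\qquad \delta=2\ \text{ and }\ \tau\le\frac1k .
\]
\end{theorem}

\begin{proof}
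Sufficiency follows from Lemma~\ref{L:concave}(ii). For necessity, note that $\SX$ contains a homothetic copy of any finite set $\{a_i\}$: by continuity of translation in $L^1$, the set $\bigcap_i(\SX-ta_i)$ has positive measure for small $t>0$. By homogeneity, concavity on $\SM$ thus implies concavity on the finitely supported measures on a ball. Lemmas~\ref{L:reduce} and~\ref{L:rigid} give $\SV_k^\delta=K_{\delta',w}$ on that ball with $\delta'\le2$, and scaling shows that $\delta=\delta'$. By Lemma~\ref{L:outer}, $r\mapsto r^{\tau/\tau_k(\delta)}$ is concave near $0$, so $\tau\le\tau_k(\delta)$.
\end{proof}

\paragraph{Example 1}
For $k=2$ the obstruction can be seen on seven points. Let $\mu$ be uniform on the vertices $x_1,x_2,x_3$ of a triangle and put
\[
\nu=\sum_i[x_i]-2^\delta\sum_{i<j}\Bigl[\frac{x_i+x_j}2\Bigr]+3^\delta\Bigl[\frac{x_1+x_2+x_3}3\Bigr].
\]
In $\int\SV_2^\delta(x,x_i,y)\,\nu(\dd x)$ the terms cancel in pairs along the two sides and the median through $x_i$. Writing $c=3-3\cdot2^\delta+3^\delta$ for the mass of $\nu$, we get
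\[
\psi_{2,\delta}\bigl(\mu+t(c\mu-\nu)\bigr)=(1+ct)^3\psi_{2,\delta}(\mu)-t^3\psi_{2,\delta}(\nu).
\]
The power $\tau$ of this expression has second derivative $3\tau(3\tau-1)c^2\psi_{2,\delta}^\tau(\mu)$ at $t=0$, which is positive if $\tau>1/3$ and $c\ne0$. In the same direction $c\mu-\nu$, the second derivative stays positive at nearby probability measures charging all seven points, so concavity fails. The mass $c$ vanishes only for $\delta=1$ and $\delta=2$. Lemma~\ref{L:invisible} removes the first exception, while the second is real.

\begin{remark}
For $k=1$ and $\delta>0$ there is no jump: the range is $\delta\le2$, $\tau\le1$. Sufficiency was recalled in Section~\ref{S:earlier}, and two-point measures show that $\tau\le1$ is necessary. If $\delta>2$, take $\mu$ uniform on four collinear points $\pm1,\pm\eps$ and $\nu=a([1]-[-1])+b([\eps]-[-\eps])$. Then
\[
\psi_{1,\delta}(\mu\pm\nu)-\psi_{1,\delta}(\mu)=-2\bigl\{2^\delta a^2+2\bigl((1+\eps)^\delta-(1-\eps)^\delta\bigr)ab+(2\eps)^\delta b^2\bigr\}.
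\]
For small $\eps$ this form in $(a,b)$ is indefinite, so no positive power of $\psi_{1,\delta}$ is concave.
\end{remark}

\subsection{Homogeneous functionals and other functions of the volume}\label{S:other}

Adding (b) gives a converse to the theorem of \citet{PWZ17}.

\begin{corollary}\label{C:homog}
Let $\SX$ be a convex body, let $q>0$, and let $\phi$ be of order $k+1$, and isotropic if $k<d$. Then $\phi$ satisfies {\rm(a)--(d)} if and only if $\phi=c\,\phi_{[k],\delta,\tau}$ with $c>0$, $0<\delta\le2$ and $\tau=q/(k\delta)\le\tau_k(\delta)$. In particular $q\le2$, any $q\ge2k/(k+1)$ forces $\delta=2$, and $q=2$ forces $\phi=c\,\psi_{k,2}^{1/k}$.
\end{corollary}

\begin{proof}
Sufficiency is contained in Theorem~\ref{Th:main}, homogeneity being obvious. Conversely, take $w=1$ in \eqref{form} and put $\gamma=k\delta\tau_k(\delta)$. Contracting towards a point of $\SX$ gives $g(t^\gamma r)=t^qg(r)$ for $0<t\le1$. Hence $\gamma>0$ and $g(r)=cr^{q/\gamma}$, which is concave only if $q\le\gamma$. Finally, $\gamma=2$ for $\delta=2$, and $\gamma<2k/(k+1)$ otherwise.
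\end{proof}

For $k=d$ this characterises $\det^{1/d}(V_\mu)$, the root of Wilks' generalised variance, with no invariance assumed beyond (a) and (b). Some restriction on the order is necessary, since the smallest eigenvalue of $V_\mu$ also satisfies (a)--(d) with $k=d$ and $q=2$.

When the kernel is a function of the volume, (d) need not be assumed. Let $v^*$ be the largest volume of a $k$-simplex in $\SX$.

\begin{corollary}\label{C:inner}
Let $\SX$ be a convex body, let $F$ be a bounded Borel function on $[0,v^*]$ which is not constant on $[0,v^*)$, and let $G$ be continuous. A non-constant functional $\phi=G(\Ex\{F(\SV_k)\})$ is concave if and only if $F(v)=F(0)+bv^\delta$ for some $b\neq0$ and $\delta\in[0,2]$, and $\phi$ is a concave non-decreasing function of $\psi_{k,\delta}^{\tau_k(\delta)}$.
\end{corollary}

\begin{proof}
Only necessity needs proof. Normalise so that $F(0)=G(0)=0$ and apply Lemma~\ref{L:reduce} to $K=F(\SV_k)$, so that $F\ge0$. Take a simplex $x_0,\ldots,x_k$ of volume $v$ and $0<t\le1$. Use \eqref{exchange} with $y=(x_0,x_3,\ldots,x_k)$ and the four points $x_1$, $x_0+t(x_1-x_0)$, $x_2$, $x_0+t(x_2-x_0)$. This gives
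\[
F(v)F(t^2v)=F(tv)^2 .
\]
Choose $v_0\in(0,v^*)$ with $F(v_0)>0$. Taking $t=v_0/v$ for $v_0\le v\le v^*$ shows that $F>0$ on $[v_0^2/v^*,v^*]$. By iteration, $F>0$ on $(0,v^*]$. Lemma~\ref{L:rigid} gives $K=K_{\delta,w}$, and the contractions of a largest simplex then show that $F(v)=bv^\delta$. Lemmas~\ref{L:reduce}(i) and~\ref{L:outer} complete the proof.
\end{proof}

\paragraph{Example 2}
Each of $\log(1+v)$, $1-e^{-v^2}$ and $v+v^2$ is a Bernstein function of $v^2$, and so defines a concave dispersion for $k=1$. For $k\ge2$, no non-constant continuous function of the corresponding expectation is concave. The third example is the sum of two kernels which separately do have concave transforms.

\section{Maximum-diversity measures}\label{S:max}

In this section $\SX$ is any compact set, $0<\delta<2$, and $I_k$ denotes $I_K$ for $K=\SV_k^\delta$.

\subsection{Strict concavity}

Since $\psi_{k,2}$ depends only on $V_\mu$, it is constant on many segments of $\SM$. For $0<\delta<2$ the critical functional has only the trivial cases of equality.

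\begin{theorem}\label{Th:strict}
Let $0<\delta<2$, and let $\mu_0\neq\mu_1$ in $\SM$ be such that $(\mu_0+\mu_1)/2$ is not flat. Then $t\mapsto\psi_{k,\delta}^{1/(k+1)}((1-t)\mu_0+t\mu_1)$ has a strictly negative second derivative on $(0,1)$.
\end{theorem}

If the midpoint is flat, the function is identically zero. An analogous strictness property for generating polynomials of matroids is due to \citet{MNY21}. The theorem rests on the next lemma, proved in the Appendix.

\begin{lemma}\label{L:strict}
Let $1\le k\le d$, $0<\delta<2$ and $\mu\in\SM$ with $\psi_{k,\delta}(\mu)>0$. If a signed measure $\nu$ carried by the support of $\mu$ satisfies $I_k(\nu,\mu,\ldots,\mu)=I_k(\nu,\nu,\mu,\ldots,\mu)=0$, then $\nu=0$.
\end{lemma}

\noindent\textbf{\emph{Proof of Theorem~\ref{Th:strict}.}}
Fix $t\in(0,1)$. The measure $\mu=(1-t)\mu_0+t\mu_1$ is not flat, so we can write $\mu_1-\mu_0=c\mu+\nu$ with $I_k(\nu,\mu,\ldots,\mu)=0$. Direct differentiation shows that the second derivative at $t$ equals
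\[
k\,\psi_{k,\delta}(\mu)^{-k/(k+1)}\,I_k(\nu,\nu,\mu,\ldots,\mu),
\]
which is non-positive by \eqref{AF}. If it were zero, Lemma~\ref{L:strict} would give $\mu_1-\mu_0=c\mu$. Comparing total masses, we would get $c=0$ and $\mu_0=\mu_1$.
\fin

\subsection{Uniqueness and an optimality condition}

Let $P_\mu(x)=I_k(x,\mu,\ldots,\mu)$ be the potential of $\mu$. The following extends the uniqueness theorem of \citet{Bjorck56} from distances to volumes. The optimality condition is the analogue of Theorem~4.1 in \citet{PWZ17}, where $\delta=2$ and uniqueness fails.

\begin{corollary}
Let $0<\delta<2$, and suppose that $\SX$ contains $k+1$ independent points. Then $\psi_{k,\delta}$ has exactly one maximiser in $\SM$. It is the only $\mu\in\SM$ such that $\psi_{k,\delta}(\mu)>0$ and $P_\mu(x)\le\psi_{k,\delta}(\mu)$ for all $x\in\SX$.
\end{corollary}

\begin{proof}
The kernel is continuous, so a maximiser exists by weak compactness. The maximum is positive, and Theorem~\ref{Th:strict} gives uniqueness. The derivative of $\psi_{k,\delta}$ at $\mu$ towards $\mu'$ is $(k+1)\{\int P_\mu\,\dd\mu'-\psi_{k,\delta}(\mu)\}$. Since $\psi_{k,\delta}^{1/(k+1)}$ is concave, a measure with $\psi_{k,\delta}(\mu)>0$ is optimal exactly when all these derivatives are non-positive.
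\end{proof}

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{L:reduce}}
Write $\psi=\psi_K$ and $\phi=G\circ\psi$. Both vanish at unit masses, so $\phi\ge0$ on $\SM_0$ by concavity. By the density noted in Section~\ref{S:defs}, there is $\mu_1\in\SM_0$ with $\phi(\mu_1)>0$. Then $\psi(\mu_1)\neq0$, and we choose the sign of $K$ so that $\psi(\mu_1)>0$.

($i$) For $\mu\in\SM_0$ and $0<t\le1$, concavity gives $\phi((1-t)\mu+t\mu_1)>0$. Hence $\psi$ has no zero on this half-open segment, and $\psi(\mu)\ge0$. By \eqref{vertex}, which holds for any kernel vanishing on dependent tuples, $K\ge0$.

Let $\mu=\sum_ip_i[x_i]$ and $0\le u<\psi(\mu)$. For each $i$ choose $t_i\in(0,1]$ such that $\psi((1-t_i)\mu+t_i[x_i])=u$. The mixture of these measures with weights proportional to $p_i/t_i$ is $\mu$, so $G(\psi(\mu))\ge G(u)$. By density and continuity, $G$ is non-decreasing.

Choose $u_1\in(0,\psi(\mu_1))$ with $G(u_1)<\phi(\mu_1)$, and suppose that $G(u)=G(u')$ for some $0\le u<u'\le u_1$. Along a segment from a unit mass to $\mu_1$, $\psi$ takes the value $u$ and later the value $u'$. A concave function with equal values at two points is non-increasing after the second one. Thus $\phi(\mu_1)\le G(u')\le G(u_1)$, a contradiction.

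($ii$) Fix $y=(y_2,\ldots,y_k)$, and put $B=I_K(\cdot,\cdot,y)$ and $\rho=(k-1)^{-1}\sum_j[y_j]$. For a non-negative finitely supported $\alpha$ and small $\eps>0$, the measure
\[
\mu_\eps(\alpha)=\eps\alpha+\{1-\eps\alpha(\SX)\}\rho
\]
belongs to $\SM_0$ and depends affinely on $\alpha$. Since $\rho$ has at most $k-1$ atoms, $I_K$ vanishes when $k$ of its arguments equal $\rho$. Therefore
\[
\psi(\mu_\eps(\alpha))=\binom{k+1}2\frac{(k-1)!}{(k-1)^{k-1}}\,B(\alpha,\alpha)\,\eps^2+O(\eps^3).
\]
Let $\alpha,\beta$ be two such measures with $B(\alpha,\alpha)=B(\beta,\beta)=1$, and let $\gamma=(\alpha+\beta)/2$. For small $\eps$ the three values of $\psi$ lie in $[0,u_1]$. Concavity of $\phi$ and ($i$) give
\[
\psi(\mu_\eps(\gamma))\ge\min\{\psi(\mu_\eps(\alpha)),\psi(\mu_\eps(\beta))\}.
\]
Letting $\eps\to0$ yields $B(\gamma,\gamma)\ge1$, that is, $B(\alpha,\beta)\ge1$. By scaling,
\begin{equation}\label{reverse}
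B(\alpha,\beta)^2-B(\alpha,\alpha)B(\beta,\beta)\ge0 \tag{A.1}
\end{equation}
for all non-negative finitely supported $\alpha,\beta$, the case of a zero factor being trivial.

Take $\beta=\sum_i[a_i]$. If $B(\beta,\beta)=0$, the matrix in \eqref{signature} is zero. Otherwise, note that the left side of \eqref{reverse} does not change when a multiple of $\beta$ is added to $\alpha$. So \eqref{reverse} holds for all signed $\alpha$ on $\{a_i\}$, and $B(\alpha,\alpha)\le0$ on the hyperplane $B(\alpha,\beta)=0$. This proves \eqref{signature}.

Next take $\alpha=p[a]+p^{-1}[b]$ and $\beta=q[c]+q^{-1}[e]$ with $p,q>0$. Then \eqref{reverse} reads
\[
pq\,K_{ac}+\frac{K_{be}}{pq}+\frac pq\,K_{ae}+\frac qp\,K_{bc}\ge2\sqrt{K_{ab}K_{ce}}\,.
\]
The infimum over the independent parameters $pq$ and $p/q$ gives \eqref{ptolemy}. Permuting the four points shows that each of the three square roots in \eqref{ptolemy} is at most the sum of the other two, and \eqref{exchange} follows.
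\fin

\paragraph{Proof of Lemma~\ref{L:rigid}}
All points are taken in $\SX$. We often use the fact that $\SX$ is not covered by finitely many proper affine subspaces.

($i$) \emph{The effect of shortening an edge depends only on that edge.} Fix $t\in(0,1)$. For $x\ne y$ put $y'=x+t(y-x)$. Complete $(x,y)$ to an independent tuple by $c=(c_2,\ldots,c_k)$, and set
\[
h(x,y)=\log\frac{K(x,y',c)}{K(x,y,c)}\,.
\]
We claim that this does not depend on $c$. Suppose that $c_2$ is replaced by $c_2'$, the tuple remaining independent. Apply \eqref{exchange} with the fixed points $(x,c_3,\ldots,c_k)$ and the four points $y,y',c_2,c_2'$; it applies because $x,y,y'$ are collinear. It says that the ratio is unchanged, and the same holds for each $c_j$. Any two completions can be transformed into a common third one by such replacements, choosing each new point outside two proper affine subspaces. This proves the claim.

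($ii$) \emph{The function $h$ is constant.} Contract an independent tuple $(x_0,\ldots,x_k)$ towards $x_i$ with ratio $t$, one vertex at a time. This adds $\sum_{j\ne i}h(x_i,x_j)$ to $\log K$. The contracted simplices for different $i$ are translates of each other, so
\begin{equation}\label{balance}
\sum_{j\ne i}h(x_i,x_j)\quad\text{does not depend on }i. \tag{A.2}
\end{equation}
Comparing $i=0$ and $i=1$ gives
\[
h(x_0,x_1)-h(x_1,x_0)+\sum_{j=2}^k\{h(x_0,x_j)-h(x_1,x_j)\}=0 .
\]
Any two choices of $x_2$ off the line $x_0x_1$ have a common completion $x_3,\ldots,x_k$. Hence $h(x_0,y)-h(x_1,y)$ has the same value $\Lambda(x_0,x_1)$ for all $y$ off this line. Put $\Lambda(x,x)=0$. A generic choice of $y$ shows that $\Lambda(x,x')+\Lambda(x',x'')=\Lambda(x,x'')$, so $\Lambda(x,x')=\lambda(x)-\lambda(x')$ for some function $\lambda$.

For fixed $y$, the quantity $h(x,y)-\lambda(x)$ takes equal values at any two points $x$ that are not collinear with $y$, and hence at all $x\ne y$. Write $h(x,y)=\lambda(x)+\eta(y)$. By \eqref{balance}, $k\lambda-\eta$ takes the same value at all vertices of an independent tuple, so it is constant. Thus
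\[
h(x,y)=\lambda(x)+k\lambda(y)+\text{const}.
\]
Let $x\in\SX$ and let $x+a$ be any interior point. Choose an independent tuple $(x,y,c)$ so small that its translate by $a$ also lies in $\SX$, and put $\Delta(z)=\lambda(z+a)-\lambda(z)$. Shift-invariance, applied to $h(x,y)$ and to $h(y,x)$, gives
\[
\Delta(x)+k\Delta(y)=\Delta(y)+k\Delta(x)=0 .
\]
Since $k\ge2$, $\Delta(x)=0$. So $\lambda$, and with it $h$, is constant.

($iii$) \emph{The exponent.} We have shown that $K(x,x+t(y-x),c)=m(t)K(x,y,c)$ for a positive function $m$ on $(0,1]$. Clearly $m(st)=m(s)m(t)$. As $K$ is bounded, so is $m(t)^n=m(t^n)$, whence $m\le1$. Thus $m$ is multiplicative and non-decreasing, and $m(t)=t^\delta$ for some $\delta\ge0$. The function $W=K/\SV_k^\delta$, defined on independent tuples, is therefore unchanged by each move
\begin{equation}\label{move}
x_j\longmapsto x_j+s(x_i-x_j),\qquad i\neq j,\quad s<1, \tag{A.3}
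\end{equation}
that stays in $\SX$. (A move with $s<0$ is the inverse of one with $0<s<1$.)

($iv$) \emph{$W$ depends only on the direction of the simplex.} Let $A$ be the affine hull of an independent tuple, and let $U$ be the relative interior of $A\cap\SX$. Starting from an independent tuple in $U$, perform all $k(k+1)$ moves \eqref{move} in a fixed order, with small parameters $s_{ij}$. The differential at $0$ of the resulting map into $A^{k+1}$ is
\[
(s_{ij})\longmapsto\Bigl(\sum_{i\ne j}s_{ij}(x_i-x_j)\Bigr)_{j=0,\ldots,k},
\]
which is invertible. By the inverse function theorem, $W$ is locally constant on independent tuples in $U$. The tuples with a given orientation form a connected set: one can shrink a simplex, translate it within $U$, and deform it at a small scale along a path of matrices with positive determinant. A transposition of vertices reverses the orientation and preserves $W$. So $W$ is constant on all independent tuples in $U$.

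Any independent tuple in $A\cap\SX$ can be brought into $U$ by moves \eqref{move}: move $x_0$ halfway towards each other vertex in turn, and then move the others halfway towards $x_0$. Hence $W$ is constant on independent tuples in $A\cap\SX$. For two parallel subspaces $A$ the constants agree, by translating a small simplex. This gives $K=K_{\delta,w}$ with $w>0$. Evaluating $K$ on the rotations of one small simplex about an interior point shows that $w$ is defined on all subspaces, bounded and Borel.

($v$) Finally, let $a,c,b,e$ be equally spaced on a line in this order, and choose $y$ with $(a,b,y)$ independent. Then \eqref{ptolemy} becomes $4^{\delta/2}\le1+3^{\delta/2}$, so $\delta\le2$.
\fin

\paragraph{Proof of Lemma~\ref{L:concave}}
We first check \eqref{signature} for $\SV_k^\delta$. We may assume that $y=(y_2,\ldots,y_k)$ is independent, and discard the points $a_i$ in its affine hull, which give zero rows. Let $u_i$ be the component of $a_i-y_2$ orthogonal to this hull, and let $t_{ij}$ be the cosine of the angle between $u_i$ and $u_j$. Then
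\[
\SV_k^\delta(a_i,a_j,y)=C\,\|u_i\|^\delta\|u_j\|^\delta(1-t_{ij}^2)^{\delta/2}
\]
with $C>0$ independent of $i,j$. For $0<\delta\le2$ we have $(1-t^2)^{\delta/2}=1-\sum_{m\ge1}c_mt^{2m}$ on $[-1,1]$, with $c_m\ge0$. By the Schur product theorem, our matrix is a matrix of rank one minus a non-negative definite matrix, which proves \eqref{signature}. The case $\delta=0$ is a limit.

($i$) For points $a_1,\ldots,a_n$, consider $P(p)=\psi_K(\sum_ip_i[a_i])$. Unless $P=0$, its monomials correspond to the independent $(k+1)$-subsets of the points, which are the bases of a matroid. The Hessians of its partial derivatives of order $k-1$ are positive multiples of matrices \eqref{signature}. By (L), if $\mu_2,\ldots,\mu_k$ are carried by $\{a_i\}$, the form $B$ on measures on $\{a_i\}$ has at most one positive eigenvalue. As $B(\beta,\beta)\ge0$, a failure of \eqref{AF} would make $B$ positive definite on a plane. So \eqref{AF} holds for finitely supported measures. The general case follows by the approximation of Section~\ref{S:defs}, applied after normalisation to $\beta$, the $\mu_j$ and the two parts of $\nu$.

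We record a consequence of \eqref{AF}:
\begin{equation}\label{radical}
B(\beta,\beta)>0,\quad B(\nu,\beta)=B(\nu,\nu)=0\quad\Longrightarrow\quad B(\nu,\cdot)=0 . \tag{A.4}
\end{equation}
Indeed, $-B$ is non-negative definite on the hyperplane $B(\cdot,\beta)=0$. By the Cauchy--Schwarz inequality, $\nu$ is orthogonal to this hyperplane, as well as to $\beta$.

($ii$), ($iii$) Let $2\le m\le k+1$. Put $\mu$ in $m$ arguments of $I_K$ and fixed non-negative measures in the others. Along a segment of probability measures $\mu$ we obtain a polynomial $R(t)$ that is a non-negative combination of the $t^j(1-t)^{m-j}$, so it is either zero or positive on $(0,1)$. Inequality \eqref{AF} says that $RR''\le(1-1/m)R'^2$, so $R^{1/m}$ is concave. With $m=k+1$ this proves ($ii$) for $\delta<2$. With $m=k$ it shows that
\begin{equation}\label{pinned}
\mu\longmapsto I_K(z,\mu,\ldots,\mu)^{1/k}\quad\text{is concave for each }z\in\R^d . \tag{A.5}
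\end{equation}

Now let $\delta=2$. We claim that $Q(u)=K(0,u,u_2,\ldots,u_k)$ is a quadratic form in $u$. We may assume that $u_3,\ldots,u_k$ are linearly independent; let $L$ be their span ($L=\{0\}$ if $k=2$). The function $Q$ is locally bounded, so by the Jordan--von Neumann argument it suffices to prove
\[
Q(a+b)+Q(a-b)=2Q(a)+2Q(b).
\]
We have $Q(tu+\ell)=t^2Q(u)$ for $t\in\R$ and $\ell\in L$. This settles the case where $a,b$ are linearly dependent modulo $L$. Otherwise put $B=I_K(\cdot,\cdot,0,u_3,\ldots,u_k)$. For $u,u'$ in the plane spanned by $a$ and $b$, $B([u],[u'])$ is a fixed positive multiple of $\det^2(u,u')$. Hence $\nu=[a+b]+[a-b]-2[a]-2[b]$ satisfies $B(\nu,[u'])=0$ for all $u'$ in this plane. By \eqref{radical} with $\beta=[a]+[b]$, we get $B(\nu,[u_2])=0$, which is the required identity.

By shift-invariance and symmetry, $K$ is thus a polynomial of degree at most two in each vertex. So $\psi_K(\mu)$ depends only on the first two moments of $\mu$. Translate so that $E_\mu=0$. Then $t\mu+(1-t)[0]$ has the same first two moments as the image of $\mu$ under $x\mapsto\sqrt t\,x$, and ($iii$) follows by homogeneity. Expanding the left side of ($iii$) gives
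\[
t^{k+1}\psi_K(\mu)+(k+1)t^k(1-t)I_K(0,\mu,\ldots,\mu)=t^k\psi_K(\mu),
\]
so that $\psi_K(\mu)=(k+1)I_K(0,\mu,\ldots,\mu)$. Moreover,
\[
I_K(z,\mu,\ldots,\mu)=\Ex\{K(0,x_1-z,\ldots,x_k-z)\}\ge\Ex\{K(0,x_1,\ldots,x_k)\},
\]
by applying $\Ex\{Q(x-z)\}=\Ex\{Q(x)\}+Q(z)$ to one argument at a time. Undoing the translation,
\[
\psi_K(\mu)=(k+1)\min_{z\in\R^d}I_K(z,\mu,\ldots,\mu).
\]
(For $w=1$, the fact that this minimum is attained at the mean is noted in \citealp[Remark~4.1]{PWZ17}, extending a result of Wilks.) By \eqref{pinned}, $\psi_K^{1/k}$ is a minimum of concave functionals, hence concave.
\fin

\paragraph{Proof of Lemma~\ref{L:invisible}}
We use a weighted projective form of a classical construction of discrete tomography, in which alternate vertices of a cube receive opposite signs; see \citet{AL15}. Let $S=\{s_1,\ldots,s_N\}$, $z\in\SX$ and $|\eps|<1$. For $T\subset\{1,\ldots,N\}$ put
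\[
c_T=|T|-\eps,\qquad x_\emptyset=z,\qquad x_T=\frac1{c_T}\Bigl(\sum_{i\in T}s_i-\eps z\Bigr)\quad(T\ne\emptyset),
\]
and let
\[
\nu_\eps=\sum_T(-1)^{|T|}\,|c_T|^\delta\,[x_T].
\]
For $\eps=0$ the points $x_T$ with $T\ne\emptyset$ are interior to $\SX$, so $\nu_\eps$ is carried by $\SX$ when $|\eps|$ is small. If $i\notin T$, then
\[
c_{T\cup\{i\}}\,(x_{T\cup\{i\}}-s_i)=c_T\,(x_T-s_i).
\]
Also $K(s+cu,s,y)=|c|^\delta K(s+u,s,y)$ for every real $c$. The terms indexed by $T$ and $T\cup\{i\}$ therefore cancel, and $I_K(\nu_\eps,s_i,y)=0$. The total mass of $\nu_\eps$ is
\[
|\eps|^\delta+\sum_{j=1}^N(-1)^j\binom Nj(j-\eps)^\delta .
\]
The sum is a smooth function of $\eps$ near $0$, whereas $|\eps|^\delta$ is not twice differentiable at $0$ for $0\le\delta<2$ (recall that $0^0=0$). So the mass does not vanish identically in any neighbourhood of $0$. Choose a small $\eps$, possibly zero, at which it is non-zero, and normalise $\nu_\eps$.
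\fin

\paragraph{Proof of Lemma~\ref{L:outer}}
If $\delta=2$, Lemma~\ref{L:concave}(iii) shows that $t\mapsto g(tf(\mu))$ is concave on $[0,1]$ for every $\mu\in\SM_0$. The result follows by density and continuity.

Let $\delta<2$, and suppose that $g$ is not concave. Then on some interval $[a,b]$ it falls somewhere below its chord $\ell$. For small $\eta>0$, the function $g(r)-\ell(r)+\eta(r-a)(b-r)$ attains a negative minimum on $[a,b]$ at an interior point $r_0$, and $r_0>0$. Hence, for some real $p$,
\begin{equation}\label{parabola}
g(r)\ge g(r_0)+p(r-r_0)+\eta(r-r_0)^2\qquad(a\le r\le b). \tag{A.6}
\end{equation}
Choose $\mu\in\SM_0$ with $f(\mu)>r_0$. After a slight contraction towards an interior point, we may assume that its support $S$ is interior to $\SX$. Take $\nu$ from Lemma~\ref{L:invisible}, and let $\rho$ be uniform on the union of $S$ and the support of $\nu$.

Consider the segment from a unit mass in $S$ to $\mu$. For large $n$, the intermediate value theorem gives a point $\sigma_n$ of this segment such that $\mu_n=(1-1/n)\sigma_n+\rho/n$ satisfies $f(\mu_n)=r_0$. Along a subsequence, $\sigma_n\to\sigma$ with $f(\sigma)=r_0$. For each $n$, the measure $\mu_n+t(\sigma-\nu)$ belongs to $\SM_0$ when $|t|$ is small; let $f_n(t)$ be the value of $f$ there. The polynomials $\psi_K(\mu_n+t(\sigma-\nu))$ converge coefficientwise to
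\[
\psi_K((1+t)\sigma-t\nu)=(1+t)^{k+1}r_0^{k+1}+(-t)^{k+1}\psi_K(\nu),
\]
where the mixed terms vanish because $\sigma$ is carried by $S$. Since $k+1\ge3$, it follows that $f_n'(0)\to r_0$ and $f_n''(0)\to0$. By \eqref{parabola}, as $t\to0$,
\[
g(f_n(t))+g(f_n(-t))-2g(f_n(0))\ge\{pf_n''(0)+2\eta f_n'(0)^2\}\,t^2+o(t^2).
\]
The coefficient of $t^2$ is positive for large $n$, which contradicts the concavity of $g\circ f$.
\fin

\paragraph{Proof of Lemma~\ref{L:strict}}
We use induction on $k$. For $k=1$ the kernel is conditionally negative definite, so \eqref{AF} and \eqref{radical} hold for $B=I_1$. They give $\int\|x-z\|^\delta\,\nu(\dd x)=0$ for all $z\in\R^d$. Dividing by $\|z\|^\delta$ and letting $z\to\infty$ shows that $\nu$ has mass zero. For $0<\delta<2$ one has $\|x\|^\delta=C\int(1-\cos\xi^\top x)\|\xi\|^{-d-\delta}\,\dd\xi$ with $C>0$. Hence
\[
0=I_1(\nu,\nu)=-C\int|\widehat\nu(\xi)|^2\,\|\xi\|^{-d-\delta}\,\dd\xi ,
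\]
where $\widehat\nu$ is the Fourier transform, and $\nu=0$.

Let $k\ge2$ and let $S$ be the support of $\mu$. For $0\le j\le k-1$ and $y\in S^j$, put $B_y=I_k(\cdot,\cdot,y,\mu,\ldots,\mu)$. If $y$ is dependent, then $B_y=0$. If $y$ is independent, it extends to an independent $(k+1)$-tuple in $S$, and so $B_y(\mu,\mu)>0$.

We show by induction on $j$ that $B_y(\nu,\cdot)=0$. For $j=0$ this is \eqref{radical}. Suppose that it holds for some $y\in S^j$ with $j\le k-2$, and let $z\in S$. Then $B_{(y,z)}(\nu,\mu)=B_y(\nu,[z])=0$, so $B_{(y,z)}(\nu,\nu)\le0$ by \eqref{AF} and the alternative just noted. This quantity is continuous in $z$, and its integral with respect to $\mu(\dd z)$ is $B_y(\nu,\nu)=0$. It therefore vanishes on $S$, and \eqref{radical} gives $B_{(y,z)}(\nu,\cdot)=0$.

For $j=k-1$ we obtain
\[
\int\SV_k^\delta(x,y_1,\ldots,y_{k-1},z)\,\nu(\dd x)=0\qquad(y\in S^{k-1},\ z\in\R^d).
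\]
Take $z=y_1+u$ and average over the unit sphere of vectors $u$. If $(x,y)$ is independent, then $\SV_k(x,y,y_1+u)$ equals $k^{-1}\SV_{k-1}(x,y)$ times the distance from $u$ to a linear subspace of dimension $k-1<d$. The mean $\delta$-th power of this distance is a positive constant that does not depend on the subspace. If $(x,y)$ is dependent, both volumes vanish. Hence
\[
\int\SV_{k-1}^\delta(x,y)\,\nu(\dd x)=0\qquad(y\in S^{k-1}).
\]
Since $\mu$ and $\nu$ are carried by $S$, integration in $y$ gives $I_{k-1}(\nu,\mu,\ldots,\mu)=0$ and $I_{k-1}(\nu,\nu,\mu,\ldots,\mu)=0$. As $\psi_{k-1,\delta}(\mu)>0$, the induction hypothesis yields $\nu=0$.
\fin

\end{document}
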